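\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\oA}{\bar{\mathcal{A}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Dm}{\Delta_{\min}}
\newcommand{\DM}{\Delta_{\max}}
\newcommand{\df}{\triangleq}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Sharp Threshold for the Efficiency of\\ Aspiration Learning in Coordination Games}
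\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when aspiration learning selects the payoff-dominant profiles of a coordination game. In this scheme each player compares its payoff with a slowly updated, occasionally perturbed average of its past payoffs, and may change action only when the payoff falls short. Chasparis, Arapostathis and Shamma stated that the scheme is efficient in strict coordination games if the largest payoff difference $\delta^*$ between two players is less than the gap $\Dm$ between desirable and undesirable payoffs. We determine the correct constant: the condition $\delta^*\le\theta\Dm$ guarantees efficiency, for every number of players and small perturbations, if and only if $\theta\le1/\sqrt2$. The earlier statement fails for five or more players. For two players we prove efficiency in every strict coordination game and for perturbations of any size, and we show that this holds for no larger number of players. We also prove efficiency and fairness in all common-pool games, and efficiency in network formation games that admit a wheel. In each of our positive results, the long-run weight of the undesirable profiles is $e^{-\Theta(1/\epsilon)}$, where $\epsilon$ is the step size.
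\end{abstract}

\section{Introduction}

Agents that form a network or share a communication channel often have to coordinate while observing nothing but their own rewards. One would like them to reach an outcome that is good for all, and to do so by a rule that requires no model of the game. \emph{Aspiration learning} is one of the simplest candidates. Each agent maintains an average of its past payoffs, keeps its action when the current payoff meets that average, and otherwise may try another action at random.

The idea of satisficing goes back to Simon \cite{Simon}. Its tendency to produce cooperation in two-player games was established in \cite{Pazgal,Kim,KMRV,ChoMatsui}. Chasparis, Arapostathis and Shamma \cite{CAS} extended the model of Karandikar, Mookherjee, Ray and Vega-Redondo \cite{KMRV} to any number of players and actions. They showed that, when perturbations are rare, long-run play is described by the invariant distribution $\pi$ of a finite Markov chain. Their efficiency theorem \cite[Theorem~4.1]{CAS} concerns strict coordination games. It states that $\pi$ concentrates on the desirable profiles as the step size $\epsilon$ tends to zero, provided the perturbations are small and one of two hypotheses holds. Hypothesis (H1) is the inequality $\delta^*<\Dm$. Hypothesis (H2) asks that every desirable profile maximize the payoff of every agent. Fairness in common-pool games is derived there under (H1), and network formation is studied by simulation.

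Efficiency is also known for other payoff-based rules. These include average testing in generic two-player games \cite{AB}, the mood-based rule of \cite{MYP}, and, under conditions on the game, aspiration-based learning automata \cite{C18,C25}. Those results do not apply to the present dynamics, in which a satisfied agent never experiments. To our knowledge, \cite[Theorem~4.1]{CAS} has remained the most general efficiency statement for these dynamics.

In this paper we determine how far it extends. Put
\begin{equation}\label{E-theta}
\beta_n\df\frac{n-2}{n-1},\qquad
\theta_n\df\frac1{\sqrt{2\beta_n}},
\end{equation}
so that $\theta_2=\infty$, $\theta_3=1$, $\theta_4=\sqrt3/2$, and $\theta_n\downarrow1/\sqrt2$. For strict coordination games with $n$ players, we prove efficiency when $\delta^*<\theta_n\Dm$ and the perturbations are small. We derive this, and the case (H2), from a single condition on the convex hull of the payoffs. For $n=2$ we remove the restriction on the perturbations as well. In the other direction, for every $n\ge4$ and $\theta>\theta_{n-1}$ we construct a game with $\delta^*=\theta\Dm$ in which the undesirable profiles keep asymptotic weight at least $1/(n+1)$, however small the perturbations are. Hence $1/\sqrt2$ is the optimal constant valid for all $n$, and the (H1) part of \cite[Theorem~4.1]{CAS} is false for $n\ge5$. (Statement numbers in \cite{CAS} always refer to the arXiv version.)

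The conclusions sought in the two applications of \cite{CAS} nevertheless hold. We prove efficiency and fairness in every common-pool game, without (H1) and for perturbations of any size. We also prove efficiency in a class of non-strict games that includes the network formation game simulated there.

Section~\ref{S2} introduces the games and Section~\ref{S3} the learning rule. Section~\ref{S4} proves the efficiency results. Section~\ref{S5} constructs the counterexamples and establishes the threshold. Section~\ref{S6} treats common-pool games, and Section~\ref{S7} concludes.

\emph{Terminology:} The agents are $\cI=\{1,\dots,n\}$, with $n\ge2$. Agent $i$ has a finite set $\cA_i$ of at least two actions and a payoff function $u_i$ on $\cA\df\prod_i\cA_i$. We write $u=(u_1,\dots,u_n)$ and $u_i^*\df\max_\alpha u_i(\alpha)$. Inequalities between vectors, weak or strict, hold in every coordinate, and $e_i$ is the $i$th unit vector. Nash equilibria are pure.

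\section{Coordination Games}\label{S2}

\subsection{Definitions}

Let $\cA$ be split into a nonempty set $\oA$ of \emph{desirable} profiles and a nonempty set $\cB$ of \emph{undesirable} ones.

\begin{definition}[{Coordination game \cite[Definition~2.2]{CAS}}]\label{D-CG}
The game is a \emph{coordination game} if the following hold.
\begin{enumerate}
\item[(a)] $u(\bar\alpha)\ge u(\alpha)$ for all $\bar\alpha\in\oA$ and $\alpha\in\cB$.
\item[(b)] At each $\alpha\in\cB$ that is not a Nash equilibrium, some agent has a deviation that strictly raises its own payoff and lowers nobody's.
\item[(c)] For each Nash equilibrium $\alpha\in\cB$ there are an ordering $j_1,\dots,j_n$ of the agents and a profile $\tilde\alpha$ with the following property. For $1\le\ell<n$, let $\alpha^\ell$ be obtained from $\alpha$ by letting $j_1,\dots,j_\ell$ play as in $\tilde\alpha$. Then $u_i(\alpha^\ell)<u_i(\alpha)$ for $i\in\{j_1,\dots,j_{\ell+1}\}$.
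\end{enumerate}
The game is \emph{strict} if $u(\bar\alpha)>u(\alpha)$ in (a).
\end{definition}

We use the constants
\begin{align*}
\hat\rho_i&\df\max_{\alpha\in\cB}u_i(\alpha),&
\Dm&\df\min_{i}\min_{\bar\alpha\in\oA}\{u_i(\bar\alpha)-\hat\rho_i\},\\
\delta^*&\df\max_{i,j}\max_{\alpha}\abs{u_i(\alpha)-u_j(\alpha)},&
\DM&\df\max_i\max_{\alpha,\alpha'}\abs{u_i(\alpha)-u_i(\alpha')}.
\end{align*}
Also, $d$ denotes the least positive difference between two payoffs of the same agent. The hypotheses of \cite{CAS} are
\[
\text{(H1)}\quad\delta^*<\Dm,\qquad\qquad
\text{(H2)}\quad\oA=\{\alpha:u(\alpha)=u^*\}.
\]

\subsection{Network Formation Games}\label{S-NF}

Each agent $i$ chooses a subset $\alpha_i$ of a given set of neighbors, which creates a directed link from each member of $\alpha_i$ to $i$. Its payoff is the number of other agents that have a directed path to $i$, minus $\nu\abs{\alpha_i}$, where $0<\nu<1$. A \emph{wheel} is a network consisting of one directed cycle through all agents. We assume that $n\ge3$ and that the neighborhoods admit a wheel. Then $u_i^*=n-1-\nu$, and (H2) holds with $\oA$ the set of wheels. This is a coordination game \cite[Claim~2.2]{CAS}, but it is not strict.

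\subsection{Common-Pool Games}\label{S-CP}

Each agent chooses a level in $\{0,\dots,m-1\}$. A profile is desirable if exactly one agent, the \emph{winner}, has the highest chosen level. An agent at level $j$ receives $1-c_j$ if it wins, $\tau_j-c_j$ if another agent wins, and $-c_j$ if nobody wins. Here $0\le c_0<\dots<c_{m-1}<1$ and
\[
-c_0<\tau_{m-1}-c_{m-1}<\dots<\tau_0-c_0<1-c_{m-1}.
\]
This is a strict coordination game \cite[Claim~2.3]{CAS}. The ratio $\delta^*/\Dm$ is arbitrarily large when the $c_j$ and $\tau_j$ are small.

\section{Aspiration Learning}\label{S3}

Fix $c>0$, $h\in(0,1)$, $\zeta>0$, and an interval $[\underline\rho,\overline\rho]$ that contains all payoffs in its interior. Let
\[
D\df\overline\rho-\underline\rho,\qquad \psi(z)\df\min\{1-h,\;c\max(z,0)\}.
\]
The state is a pair $(\alpha,\rho)\in\cA\times[\underline\rho,\overline\rho]^n$, where $\rho_i$ is the \emph{aspiration level} of agent $i$. The agent is \emph{satisfied} if $\rho_i\le u_i(\alpha)$, and \emph{dissatisfied by $\eta$} if $\rho_i-u_i(\alpha)\ge\eta>0$.

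At time $t$, independently of the others, agent $i$ switches with probability $\psi\bigl(\rho_i(t)-u_i(\alpha(t))\bigr)$ to an action drawn uniformly from $\cA_i\setminus\{\alpha_i(t)\}$. Its aspiration level becomes
\begin{equation}\label{E-update}
\rho_i(t+1)=(1-\epsilon)\rho_i(t)+\epsilon u_i(\alpha(t)).
\end{equation}
This is the \emph{unperturbed process}. In the \emph{perturbed process} each agent also \emph{trembles}, independently and with probability $\lambda$. A tremble adds a uniform variable on $[-\zeta,\zeta]$ to \eqref{E-update}, and the result is projected onto $[\underline\rho,\overline\rho]$.

From every initial state, the unperturbed process almost surely plays a single profile from some time on \cite[Proposition~3.1]{CAS}. We call it the \emph{final profile}. Start at $(\alpha,u(\alpha))$, let one uniformly chosen agent tremble, and then run the unperturbed process. Let $\hat P_{\alpha\alpha'}$ be the probability that the final profile is $\alpha'$. We use the following reduction, which does not depend on (H1) or (H2).

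\begin{theorem}[{\cite[Theorem~3.1 and Proposition~3.4]{CAS}}]
The matrix $\hat P$ has a unique invariant distribution $\pi$. As $\lambda\downarrow0$, any family of invariant probability measures of the perturbed process converges weakly to $\sum_\alpha\pi_\alpha\delta_{(\alpha,u(\alpha))}$.
\end{theorem}

We call learning \emph{efficient} if $\pi(\cB)\to0$ as $\epsilon\downarrow0$. Our positive results give the stronger conclusion
\begin{equation}\label{E-rate}
e^{-C/\epsilon}\le\pi(\cB)\le e^{-\kappa/\epsilon}.
\end{equation}
Throughout, estimates are asserted for all sufficiently small $\epsilon$. The letters $C$ and $\kappa$ denote positive constants that do not depend on $\epsilon$ and may change from line to line.

From now on, ``the process'' means the unperturbed process. Step $t$ is \emph{good} if $\alpha(t)\in\oA$ and \emph{bad} otherwise, and $N_t$ is the number of bad steps before time $t$. Each step moves each $\rho_i$ by at most $\epsilon D$. Three further facts follow directly from the definitions.
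\begin{enumerate}
\item[(F1)] If $\rho(t)\le u(\alpha(t))$, then $\alpha(t)$ is played forever. We say that the process is \emph{absorbed}. In particular, downward trembles do not change the profile, so $\hat P_{\alpha\alpha}\ge1/2$.
\item[(F2)] For $\bar\alpha\in\oA$, a bad step preserves the inequality $\rho\le u(\bar\alpha)$.
\item[(F3)] A prescribed change of profile, in which every agent that switches is dissatisfied by $\eta$, has probability at least $p(\eta)\df\min\{h,\psi(\eta)\}^n/\abs\cA$.
\end{enumerate}

A \emph{trembled state} is a state $(\bar\alpha,u(\bar\alpha)+re_i)$ with $\bar\alpha\in\oA$ and $0\le r\le\zeta$. The \emph{escape probability} $\cE(\epsilon)$ is the supremum, over trembled initial states, of the probability that the final profile lies in $\cB$. From a trembled state, $\rho(t)$ stays in the compact convex set
\begin{equation}\label{E-K}
K_\zeta\df\bigl\{q(g+y)+(1-q)b:\ q\in[0,1],\ g\in\conv u(\oA),\ b\in\conv u(\cB),\ y\in[0,\zeta]^n\bigr\}.
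\end{equation}

\section{Efficiency in Coordination Games}\label{S4}

To end in $\cB$, the aspiration levels must descend through the gap between desirable and undesirable payoffs. The descent takes order $1/\epsilon$ bad steps, so it is unlikely if each of these steps offers a chance of absorption in $\oA$. This idea comes from \cite{KMRV} and \cite[Lemma~4.1]{CAS}. The difficulty is that the agents need not cross their gaps together. An agent that has crossed may refuse to move, while those that have not may reject every desirable profile. Lemmas~\ref{L-geom} and~\ref{L-secure} deal with this in two different ways.

\subsection{Four Technical Lemmas}

The first lemma reduces \eqref{E-rate} to a bound on $\cE(\epsilon)$. It uses the paths of \cite[Section~4]{CAS}. Starting them with a tremble of order $\epsilon$ makes strictness unnecessary.

\begin{lemma}\label{L-return}
In every coordination game,
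$e^{-C/\epsilon}\le\pi(\cB)\le C\epsilon^{-2\abs\cA}\,\cE(\epsilon)$.
\end{lemma}

\begin{proof}
Start at $(\alpha,u(\alpha))$. With probability at least $\epsilon^2/C$, a prescribed agent $i$ trembles by some $r\in[\epsilon d/2,\epsilon d]$ and at once switches to a prescribed action. Count time so that $\rho(0)=u(\alpha)+re_i$ and the new profile is $\alpha(1)$.

Let $\alpha\in\cB$. If $\alpha$ is not a Nash equilibrium, prescribe the deviation in Definition~\ref{D-CG}(b). Then $\rho(1)\le u(\alpha(1))$, so the process is absorbed at a profile with a larger sum of payoffs.

If $\alpha$ is a Nash equilibrium, take $i=j_1$ and follow $\alpha^1,\dots,\alpha^{n-1},\bar\alpha$, with any $\bar\alpha\in\oA$. After the first switch, every agent required to move is dissatisfied by $d/2$, so (F3) applies. Each $\alpha^\ell$ lies in $\cB$ by Definition~\ref{D-CG}(a). Moreover, $\rho_i(2)\le u_i(\alpha)+r-\epsilon d\le u_i(\bar\alpha)$, and the other aspiration levels are averages of undesirable payoffs. Thus $\rho(n)\le u(\bar\alpha)$, and the process is absorbed at $\bar\alpha$.

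It follows that, from each profile in $\cB$, the chain $\hat P$ enters $\oA$ within $\abs\cA$ steps with probability at least $(\epsilon^2/C)^{\abs\cA}$. In stationarity, a step from $\cB$ to $\oA$ is as likely as a step from $\oA$ to $\cB$, and the latter has probability at most $\cE(\epsilon)$. Hence $\pi(\cB)(\epsilon^2/C)^{\abs\cA}\le\abs\cA\,\cE(\epsilon)$.

For the lower bound, note that $\max\{h,1-x\}\ge e^{-x/h}$ for $x\ge0$. From any state, nobody ever switches with probability at least
\[
\prod_{t\ge0}\max\{h,1-cD(1-\epsilon)^t\}^n\ge e^{-ncD/(h\epsilon)}.
\]
So $\hat P_{\alpha\alpha'}\ge e^{-C/\epsilon}$ whenever $\alpha$ and $\alpha'$ differ in at most one coordinate. All entries of $\hat P^n$, and therefore of $\pi$, satisfy a bound of the same form.
\end{proof}

\begin{lemma}\label{L-barrier}
Consider a strict coordination game and a convex set $K\supset u(\cA)$. Let $v_i\le\hat\rho_i$ for all $i$, and let $F(\rho)$ be either $\min_i(\rho_i-v_i)$ or $\max_i(\rho_i-v_i)$. Fix $0<a<a'\le\Dm$. Suppose that, from every state of
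\[
E\df\{(\alpha,\rho):\alpha\in\cB,\ \rho\in K,\ a\le F(\rho)\le a'\},
\]
the process is absorbed in $\oA$ within $L$ steps with probability at least $p_0>0$, where $L$ and $p_0$ do not depend on $\epsilon$. Then, from any state with $\rho\in K$ and $F(\rho)\ge a'$, the probability that $F(\rho(t))\le a$ for some $t$ is at most $e^{-\kappa/\epsilon}$.
\end{lemma}

\begin{proof}
The aspiration vector stays in $K$. Let $G_t$ be the projection of $F(\rho(t))$ onto $[a,(a+a')/2]$. A good step decreases none of the numbers $\min\{\rho_i-v_i,\Dm\}$, so it does not decrease $G_t$. Since $F$ changes by at most $\epsilon D$ per step, $G_t$ can decrease only at a visit to $E$. Reaching $F\le a$ therefore takes at least $(a'-a)/(2\epsilon D)$ visits to $E$.

The visits numbered $1,L+1,2L+1,\dots$ are at least $L$ steps apart, and no visit follows absorption in $\oA$. By the strong Markov property, visit number $jL+1$ occurs with probability at most $(1-p_0)^j$.
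\end{proof}

In place of (H1) and (H2) we use the following geometric hypothesis.
\begin{enumerate}
\item[(H0)] For every $\rho\in K_\zeta$ with $\min_i(\rho_i-\hat\rho_i)=0$, there is $\bar\alpha\in\oA$ with $\rho<u(\bar\alpha)$.
\end{enumerate}

\begin{lemma}\label{L-geom}
A strict coordination game satisfies {\upshape(H0)} in each of the following cases:
\begin{enumerate}
\item[\upshape(i)] $\zeta<\zeta_0\df\min\{\Dm,\ \Dm^2/(2\delta^*)\}-\beta_n\delta^*$, with the convention $1/0=\infty$;
\item[\upshape(ii)] {\upshape(H2)} holds and $\zeta(\DM-\Dm)<\Dm^2$.
\end{enumerate}
Moreover, $\zeta_0>0$ whenever $\delta^*<\theta_n\Dm$.
\end{lemma}

\begin{proof}
Let $\rho=q(g+y)+(1-q)b$ as in \eqref{E-K}, and let $\rho_j=\hat\rho_j$.

(i) Subtract a common constant from all payoffs so that $\hat\rho_j=0$. Suppose that each $\bar\alpha\in\oA$ has an agent $i(\bar\alpha)$ with $u_{i(\bar\alpha)}(\bar\alpha)\le\rho_{i(\bar\alpha)}$. Necessarily $i(\bar\alpha)\ne j$. Write $g$ as a convex combination $\sum x_{\bar\alpha}u(\bar\alpha)$, and set
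\[
w_i\df\sum_{\bar\alpha:\,i(\bar\alpha)=i}x_{\bar\alpha},\qquad
M\df\sum_{\bar\alpha}x_{\bar\alpha}u_{i(\bar\alpha)}(\bar\alpha),\qquad
B\df\sum_iw_ib_i.
\]
By the definition of $\Dm$, the number $X\df M-B-\Dm$ is nonnegative. For each $\bar\alpha$,
\[
\sum_iw_iu_i(\bar\alpha)\le u_{i(\bar\alpha)}(\bar\alpha)+\delta^*(1-w_{i(\bar\alpha)}).
\]
Since $w_j=0$, we have $\sum_iw_i^2\ge1/(n-1)$. Averaging over $\bar\alpha$ gives $\sum_iw_ig_i\le M+\beta_n\delta^*$. With $A\df\beta_n\delta^*+\zeta$, we obtain $M\le\sum_iw_i\rho_i\le q(M+A)+(1-q)B$, that is,
\begin{equation}\label{E-g1}
(1-q)(\Dm+X)\le qA.
\end{equation}

Next, $b_j\ge B-\delta^*$ and $M\ge g_j-\delta^*\ge\Dm-\delta^*$. Together these give $-b_j\le2\delta^*+X$. From $0=\rho_j\ge q\Dm+(1-q)b_j$ we get
\begin{equation}\label{E-g2}
q\Dm\le(1-q)(2\delta^*+X).
\end{equation}
Inequalities \eqref{E-g1} and \eqref{E-g2} force $0<q<1$, and their product yields
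\[
\Dm^2+\Dm X\le2\delta^*A+AX.
\]
This is impossible, because $\zeta<\zeta_0$ means that $A<\Dm$ and $2\delta^*A<\Dm^2$.

(ii) Here $g=u^*$. From $u_j^*-(1-q)\DM\le\rho_j\le u_j^*-\Dm$ we get $1-q\ge\Dm/\DM$. Thus, for every $i$,
\[
\rho_i-u_i^*\le q\zeta-(1-q)\Dm\le\frac{\zeta(\DM-\Dm)-\Dm^2}{\DM}<0.
\]

Finally, $\delta^*<\theta_n\Dm$ gives $2\beta_n(\delta^*)^2<\Dm^2$ and $\beta_n\delta^*<\Dm$, so $\zeta_0>0$.
\end{proof}

The last lemma concerns strict coordination games with two players. It shows that a tremble of agent~1, however large, is unlikely to drive the aspiration of agent~2 down to a payoff that agent~2 can guarantee. Define
\[
v\df\max_{\alpha_2}\min_{\alpha_1}u_2(\alpha_1,\alpha_2),
\]
where the maximum is over those actions $\alpha_2$ that occur in some profile of $\cB$. Let $\alpha_2^\circ$ attain it. Note that $v\le\hat\rho_2$.

\begin{lemma}\label{L-secure}
For every $T>0$ there are $\eta\in(0,\Dm/2]$ and $\kappa>0$ with the following property. From any trembled state, with probability at least $1-e^{-\kappa/\epsilon}$, we have $\rho_2(t)\ge v+\eta$ for all $t$ such that $N_t\le T/\epsilon$.
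\end{lemma}

\begin{proof}
Let $Y_t\df\min\{\rho_2(t)-v,\Dm\}$, and let $I_t$ be the indicator of the event $\{\alpha_2(t)\ne\alpha_2^\circ,\ Y_t<\Dm\}$. Put
\[
B\df D\abs{\cA_2}/\psi(d),\qquad \Phi_t\df Y_t-\epsilon BI_t,
\]
so that $\Phi_0=\Dm$. A good step does not decrease $Y_t$. It does not increase $I_t$ either, because agent~2 is satisfied at a good step with $Y_t<\Dm$. Hence it does not decrease $\Phi_t$.

At a bad step with $Y_t\ge0$ there are three cases.
\begin{itemize}
\item If $Y_t=\Dm$, then $\Phi_{t+1}-\Phi_t\ge-\epsilon(D+B)Y_t/\Dm$.
\item If $Y_t<\Dm$ and $u_2(\alpha(t))\ge v$, then $Y_{t+1}\ge(1-\epsilon)Y_t$. The indicator increases only if agent~2 switches, which has probability at most $cY_t$.
\item If $Y_t<\Dm$ and $u_2(\alpha(t))<v$, then $I_t=1$ and agent~2 is dissatisfied by $d$. It switches to $\alpha_2^\circ$ with probability at least $D/B$, so the expected change of $\Phi$ is nonnegative.
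\end{itemize}
In all three cases the conditional mean of $\Phi_{t+1}-\Phi_t$ is at least $-C_1\epsilon Y_t$, for a constant $C_1>0$.

Set $\eta\df\frac12\Dm e^{-3C_1T}$, let $\sigma$ be the first time that $Y_t<\eta$, and put
\[
M_t\df(1-2C_1\epsilon)^{-N_t}\Phi_t.
\]
For $t<\sigma$ we have $Y_t\le2\Phi_t$. For $N_t\le T/\epsilon$ the prefactor is at most $e^{3C_1T}$. So, until $\sigma$, good steps do not decrease $M_t$, while its increments at the first $\lfloor T/\epsilon\rfloor$ bad steps have nonnegative conditional mean and size at most $C\epsilon$. Set such an increment to zero if the step does not occur before $\sigma$.

If $\sigma<\infty$ and $N_\sigma\le T/\epsilon$, then $M_\sigma<\Dm/2$, and these increments sum to less than $-\Dm/2$. By the Azuma--Hoeffding inequality, this has probability at most $\exp(-\Dm^2/(8C^2T\epsilon))$.
\end{proof}

\subsection{Main Result}

\begin{theorem}\label{T-main}
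A strict coordination game satisfies \eqref{E-rate}, for all $c$ and $h$, in each of the following cases:
\begin{enumerate}
\item[\upshape(i)] $n=2$, with $\zeta$ arbitrary;
\item[\upshape(ii)] $\delta^*<\theta_n\Dm$ and $\zeta<\zeta_0$;
\item[\upshape(iii)] {\upshape(H2)} holds and $\zeta(\DM-\Dm)<\Dm^2$;
\item[\upshape(iv)] {\upshape(H0)} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{L-return} it suffices to show that $\cE(\epsilon)\le e^{-\kappa/\epsilon}$. By Lemma~\ref{L-geom}, only (i) and (iv) need proof. Observe that
\begin{equation}\label{E-final}
\text{if the final profile lies in $\cB$, then }\lim_{t\to\infty}\rho(t)\le\hat\rho.
\end{equation}

(iv) Take $K=K_\zeta$ and $F(\rho)=\min_i(\rho_i-\hat\rho_i)$. The points of $K$ that are strictly below no vector of $u(\oA)$ form a compact set. By (H0) this set misses $\{F=0\}$, so it misses $\{0\le F\le a'\}$ for some $a'\in(0,\Dm]$. Let $a=a'/2$. At a state of the set $E$ in Lemma~\ref{L-barrier}, every agent is dissatisfied by $a$, and $\rho\le u(\bar\alpha)$ for some $\bar\alpha\in\oA$. By (F1)--(F3), the process is absorbed at $\bar\alpha$ in one step with probability at least $p(a)$. Lemma~\ref{L-barrier} and \eqref{E-final} give the bound.

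(i) Suppose that agent~1 has trembled. Then $\rho_2(t)\le u_2^*$ for all $t$. Let $\tau$ be the first time that $\rho_1(t)\le u_1^*$. Before $\tau$, the level $\rho_1$ decreases at every step, and by at least $\epsilon\Dm$ at a bad step. So there are at most $T/\epsilon$ bad steps before $\tau$, where $T=1+\zeta/\Dm$. In particular, the final profile is desirable if $\tau=\infty$.

Take $\eta$ from Lemma~\ref{L-secure}, and put
\[
K=\{\rho:\rho\le u^*\},\qquad F(\rho)=\min\{\rho_1-\hat\rho_1,\ \rho_2-v\},\qquad a=\eta/2,\qquad a'=\eta.
\]
If $\tau<\infty$, then $\rho(\tau)\in K$ and $\rho_1(\tau)-\hat\rho_1\ge\Dm-\epsilon D\ge\eta$. Hence $F(\rho(\tau))\ge a'$, outside an event of probability at most $e^{-\kappa/\epsilon}$.

It remains to check the hypothesis of Lemma~\ref{L-barrier}. Let $(\alpha,\rho)\in E$. One agent $i$ has $\rho_i\le\hat\rho_i+\Dm$. A profile $\bar\alpha$ that maximizes the other agent's payoff is desirable, and so it satisfies $\rho\le u(\bar\alpha)$. Agent~1 is dissatisfied by $\eta/2$. Let it move to, or stay at, a minimizer of $u_2(\cdot,\alpha_2)$, while agent~2 stays. The resulting profile lies in $\cB$ by strictness, and it pays agent~2 at most $v$. Both agents are now dissatisfied by $\eta/4$, so they can move to $\bar\alpha$. By (F1)--(F3), absorption occurs within two steps with probability at least $p(\eta/4)^2$. Now apply Lemma~\ref{L-barrier} from time $\tau$, together with \eqref{E-final}.
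\end{proof}

For $n=3$, case (ii) covers every game satisfying (H1). Case (iii) enlarges the range $\zeta<\Dm^2/(4\DM)$ used in \cite{CAS} by a factor greater than four.

\subsection{Non-Strict Games and Network Formation}

Under (H2), strictness can be weakened to the following condition.
\begin{enumerate}
\item[(R)] From every profile, some sequence of profiles leads to $\oA$ such that, at each step, only agents whose current payoff is below their maximum change action.
\end{enumerate}

\begin{theorem}\label{T-nonstrict}
A coordination game satisfying {\upshape(H2)} and {\upshape(R)} satisfies \eqref{E-rate} for all sufficiently small $\zeta$.
\end{theorem}

\begin{proof}
Start from a trembled state. Put $L=\abs\cA$, $p_0=p(d/2)^L$ and $J=\lfloor d/(2L\epsilon\DM)\rfloor$. By \eqref{E-update}, $\rho_i(t)\ge u_i^*-\epsilon\DM N_t$. Thus, while $N_t\le JL$, every agent below its maximum is dissatisfied by $d/2$.

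Let $t_j$ be the time of bad step number $jL+1$. For $0\le j<J$, call trial $j$ a success if $t_j=\infty$ or if a good step occurs in $(t_j,t_j+L]$. By (R) and (F3), each trial succeeds with conditional probability at least $p_0$. The probability of fewer than $p_0J/2$ successes is therefore at most $e^{-p_0^2J/2}$.

Let $R$ be the total number of transitions from $\oA$ to $\cB$. At a good step $t$, only the agent that trembled can be dissatisfied, and its shortfall is at most $\zeta(1-\epsilon)^t$. Hence
\[
\Exp\,2^R\le\prod_{t\ge0}\bigl(1+c\zeta(1-\epsilon)^t\bigr)\le e^{c\zeta/\epsilon}.
\]
If the final profile lies in $\cB$, then all $t_j$ are finite, and success of trial $j$ forces such a transition between $t_j$ and $t_{j+1}$. Consequently,
\[
\cE(\epsilon)\le e^{-p_0^2J/2}+2^{-p_0J/2}e^{c\zeta/\epsilon}.
\]
Neither $p_0$ nor $J$ depends on $\zeta$, so for small $\zeta$ this is at most $e^{-\kappa/\epsilon}$. Lemma~\ref{L-return} completes the proof.
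\end{proof}

\begin{corollary}
The network formation games of Section~\ref{S-NF} satisfy \eqref{E-rate} for all sufficiently small $\zeta$.
\end{corollary}

\begin{proof}
We verify (R). As long as some agent below its maximum has links, let it delete them all. If no link survives, all agents are below their maximum and can move to a wheel together. Otherwise, every agent that still has a link has exactly one and is reached from all the others. Suppose that an agent $s$ has no link. On a path from $s$ to an agent with a link, the successor of $s$ is reached only from $s$, which is impossible for $n\ge3$. So every agent is at its maximum, and the network is a wheel.
\end{proof}

\begin{remark}
Condition (R) cannot be dropped. Consider the game
\[
\begin{array}{c|cc}
&A&B\\\hline
A&2,2&0,2\\
B&0,0&1,2
\end{array}
\]
with $\oA=\{(A,A)\}$. It satisfies (H2) and Definition~\ref{D-CG}, with $j_1=2$ in (c). With probability bounded away from zero, agent~1 trembles upward at $(A,A)$ and play moves through $(B,A)$ to $(B,B)$. Agent~2 is then satisfied forever. Hence $\liminf_{\epsilon\downarrow0}\pi(\cB)>0$ for every $\zeta$.
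\end{remark}

\section{Sharpness of the Threshold}\label{S5}

The limits of Theorem~\ref{T-main} are described by the following result.

\begin{theorem}\label{T-counter}
Fix $c>0$ and $h\in(0,1)$.
\begin{enumerate}
\item[\upshape(i)] Let $n\ge4$ and $\theta>\theta_{n-1}$. There is an $n$-player strict coordination game with $\delta^*=\theta\Dm$ such that, for every $\zeta>0$,
\[
\liminf_{\epsilon\downarrow0}\pi(\cB)\ge\frac{\chi}{n+\chi},\qquad\text{where }\chi\df\min\{1,\delta^*/\zeta\}.
\]
\item[\upshape(ii)] Let $\theta>0$. There is a three-player strict coordination game with $\delta^*=\theta\Dm$, satisfying {\upshape(H2)}, such that $\liminf_{\epsilon\downarrow0}\pi(\cB)>0$ whenever $\zeta$ and $\overline\rho$ are sufficiently large.
\end{enumerate}
\end{theorem}

Since $\theta_n$ decreases strictly to $1/\sqrt2$, Theorems~\ref{T-main} and~\ref{T-counter} together give the following.

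\begin{theorem}\label{T-sharp}
Fix $c>0$ and $h\in(0,1)$.
\begin{enumerate}
\item[\upshape(i)] Let $\theta>0$. Learning is efficient for all sufficiently small $\zeta$ in every strict coordination game with $\delta^*\le\theta\Dm$ if and only if $\theta\le1/\sqrt2$.
\item[\upshape(ii)] Learning is efficient in every $n$-player strict coordination game, for all $\zeta$, $\underline\rho$ and $\overline\rho$, if and only if $n=2$.
\item[\upshape(iii)] Hypothesis {\upshape(H1)} guarantees efficiency for small $\zeta$ when $n\le3$, and it does not when $n\ge5$.
\end{enumerate}
\end{theorem}

The rest of this section proves Theorem~\ref{T-counter}. In the games we construct, each desirable profile disappoints one member of a group of agents, so play keeps changing. The average payoff of this group stays above its gap. Meanwhile two other agents sink through their gaps, and then take turns blocking any return to $\oA$.

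\subsection{An Averaging Lemma}

Let $M_\rho$ be the transition matrix of the action profile when the aspiration vector is held at $\rho$. It is Lipschitz in $\rho$. The next lemma is an instance of the standard Poisson equation method of stochastic approximation \cite{BMP}. Mean dynamics were applied to aspiration models in \cite{ChoMatsui}.

\begin{lemma}\label{L-avg}
Let $U\subset\mathbb R^n$ be open. Suppose that for $\rho\in U$ the matrix $M_\rho$ has a single recurrent class, with invariant distribution $\mu_\rho$. Then $f(\rho)\df\sum_\alpha\mu_\rho(\alpha)u(\alpha)-\rho$ is locally Lipschitz on $U$. If $x:[0,T]\to U$ solves $\dot x=f(x)$ and $\rho(0)=x(0)$, then $\max_{t\le T/\epsilon}\abs{\rho(t)-x(\epsilon t)}\to0$ in probability as $\epsilon\downarrow0$.
\end{lemma}

\begin{proof}
Because there is a single recurrent class, the inverses in
\[
\mu_\rho=\mathbf 1^{\mathsf T}(I-M_\rho+\mathbf 1\mathbf 1^{\mathsf T})^{-1},\qquad
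V_\rho\df(I-M_\rho+\mathbf 1\mu_\rho)^{-1}u
\]
exist, and both expressions are locally Lipschitz in $\rho$. Also $V_\rho-M_\rho V_\rho=u-\mu_\rho u$. Stop the process when it leaves a compact neighborhood of $x([0,T])$ in $U$. Until then,
\begin{align*}
u(\alpha(t))-\mu_{\rho(t)}u
={}&\bigl[V_{\rho(t)}(\alpha(t+1))-M_{\rho(t)}V_{\rho(t)}(\alpha(t))\bigr]\\
&+\bigl[V_{\rho(t)}(\alpha(t))-V_{\rho(t+1)}(\alpha(t+1))\bigr]+O(\epsilon).
\end{align*}
The first bracket is a bounded martingale difference, and the second telescopes. By Doob's inequality, $\rho(t)-\rho(0)-\epsilon\sum_{t'<t}f(\rho(t'))$ tends to zero in probability, uniformly for $t\le T/\epsilon$ up to the stopping time. Gronwall's inequality gives the claim up to that time. It also shows that the probability of stopping by time $T/\epsilon$ tends to zero.
\end{proof}

\subsection{A Family of Games}

Let $k\ge1$, $n=k+2$ and $\theta>0$, and let $m\ge1/h$ be even. Agents $1,\dots,k$ are called \emph{high} and have action set $\mathbb Z_m$. Agents $k+1$ and $k+2$ are called \emph{low} and have action set $\mathbb Z_m\cup\{\star\}$. Partition $\mathbb Z_m$ into nonempty sets $\cZ_0,\dots,\cZ_k$ with $\abs{\cZ_1}=\dots=\abs{\cZ_k}$.

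A profile without $\star$ has \emph{type} $l$ if the sum of all $n$ actions lies in $\cZ_l$. Let $\oA$ consist of the profiles of types $1,\dots,k$, and let $\cT$ be the set of profiles containing $\star$. Each profile in $\cT$ has a \emph{holder}. If only one agent plays $\star$, that agent is the holder. If both do, the holder is $k+1$ when $\alpha_1$ is even and $k+2$ when $\alpha_1$ is odd.

Table~\ref{Tb} defines normalized payoffs $\tilde u$. For a scale $\Lambda>0$, the actual payoffs are $u_i=\Lambda\tilde u_i$ for high agents and $u_i=\Lambda(\tilde u_i+\theta)$ for low agents.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
profile&high agents&low agents\\\hline
type $l\ge1$&$1$ for agent $l$, \ $1+\theta$ for the others&$1$\\
type $0$&$0$&$-2\theta$\\
one $\star$&$0$&$0$ for the holder, \ $-\theta/2$ for the other\\
two $\star$'s&$0$&$0$ for the holder, \ $-\theta$ for the other
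\end{tabular}
\caption{The normalized payoffs $\tilde u$.}\label{Tb}
\end{table}

\begin{claim}
This is a strict coordination game with $\Dm=\Lambda$ and $\delta^*=\theta\Lambda$. For $k=1$ it satisfies {\upshape(H2)}.
\end{claim}

\begin{proof}
For every agent, the least normalized payoff on $\oA$ is $1$ and the largest on $\cB$ is $0$. So the game is strict and $\Dm=\Lambda$. In the four rows of the table, $u/\Lambda$ takes the values $\{1,1+\theta\}$, $\{-\theta,0\}$, $\{0,\theta/2,\theta\}$ and $\{0,\theta\}$. So $\delta^*=\theta\Lambda$.

At type $0$, agent~1 can move to type $1$. With one $\star$, the holder can move to type $1$. With two $\star$'s, the low agent that is not the holder gains by leaving $\star$, and no other payoff changes. Thus Definition~\ref{D-CG}(b) holds and (c) is vacuous. For $k=1$, all desirable profiles have the same payoff vector, which gives (H2).
\end{proof}

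We now measure aspiration levels in the normalized units as well. The rule \eqref{E-update} is unchanged, and the switching probability becomes
\[
\psi(z)=(1-h)\min\{1,\max(z,0)/\eta\},\qquad \eta\df\frac{1-h}{c\Lambda}.
\]
We may give $\eta$ any positive value by choosing $\Lambda$, and we require $2\eta\le\min\{1,\theta\}$. Let
\[
U\df\{\rho:\ \rho_1,\dots,\rho_k>1,\quad \rho_{k+1},\rho_{k+2}>-\theta/2\}.
\]
Fix $\rho\in U$. At type $l\ge1$, agent $l$ is dissatisfied and can move to type $0$. At type $0$, everyone is dissatisfied. In $\cT$, everyone except possibly the holder is dissatisfied. Therefore
\begin{equation}\label{E-reach}
\text{$M_\rho$ can reach $(0,\dots,0,\star,\star)$ from every profile within two steps,}
\end{equation}
and Lemma~\ref{L-avg} applies on $U$.

Consider the relabeling $\alpha\mapsto(\alpha_1+1,\alpha_2,\dots,\alpha_k,\alpha_{k+2}-1,\alpha_{k+1})$, where $\star-1=\star$. It preserves the types and the number of $\star$'s, and it exchanges the two low agents. So it preserves $\mu_\rho$ when $\rho_{k+1}=\rho_{k+2}$, and the equation $\dot x=f(x)$ preserves this equality. On this hyperplane we use the coordinates
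\[
\xi_l\df\rho_l-1\quad(1\le l\le k),\qquad s\df\rho_{k+1}=\rho_{k+2}.
\]
By the same symmetry, the two low agents have the same mean payoff under $\mu_\rho$ conditioned on $\cT$. We denote it by $-z$. The table shows that $\theta/4\le z\le\theta/2$.

\begin{lemma}\label{L-ode}
Let $0<s\le1$ and $\xi_l>0$ for all $l$. If $k\ge2$, assume also that $\xi_l\le\theta$ for all $l$. Then the equation $\dot x=f(x)$ reads
\begin{align}
S\dot\xi_l&=-W_l\xi_l+(\theta-\xi_l)\sum_{i\ne l}W_i-(1+\xi_l)(\omega+W),\label{E-xi}\\
S\dot s&=(1-s)\sum_iW_i-(2\theta+s)\omega-(z+s)W,\label{E-s}
\end{align}
where the sums run over high agents, $S=\sum_iW_i+\omega+W$, and
\begin{equation}\label{E-W}
W_l=\frac1k\max\Bigl\{1,\frac\eta{\xi_l}\Bigr\},\qquad
0\le W\le\frac{2\omega}{mh\,\psi(s)^2}.
\end{equation}
The number $\omega$ does not depend on $\rho$ or $\eta$. Given a nonempty open interval in $(0,\infty)$, for all large $m$ the partition can be chosen so that $\omega$ lies in it.
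\end{lemma}

\begin{proof}
Switching with probability $\psi$ is equivalent to \emph{redrawing} uniformly from all of $\cA_i$ with probability $\psi\abs{\cA_i}/(\abs{\cA_i}-1)$. This number is at most one because $m\ge1/h$. Let $R_l$ be the probability that some agent redraws at a profile of type $l$.

At type $l\ge1$ only agent $l$ is dissatisfied, so $R_l=\frac m{m-1}\psi(\xi_l)$. At type $0$ every agent is dissatisfied by $\eta$. So $R_0$ depends only on $m$, $n$ and $h$, and it tends to $1-h^n$ as $m\to\infty$.

Given that some agent redraws and that the new profile contains no $\star$, the new sum of actions is uniform on $\mathbb Z_m$. Let $J$ be the stationary probability of this event. It is positive, since $\cT$ can be left when $s>0$. The balance equation for type $l$ is
\[
\mu_\rho(\text{type }l)\,R_l=J\abs{\cZ_l}/m,\qquad 0\le l\le k.
\]
Hence the masses of the types $l\ge1$ and of type $0$ are proportional to $W_l$ and to
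\[
\omega\df\frac{\abs{\cZ_0}}{k\abs{\cZ_1}}\cdot\frac{m(1-h)}{(m-1)R_0},
\]
respectively. This proves the assertions about $\omega$.

Let $W$ be the mass of $\cT$ on the same scale. The set $\cT$ is entered only from type $0$, with probability at most $2/m$. From each of its profiles it is left with probability at least $h\psi(s)^2$. Balancing these two flows gives the bound on $W$. Equations \eqref{E-xi} and \eqref{E-s} now follow from Table~\ref{Tb}.
\end{proof}

\subsection{Proof of Theorem~\ref{T-counter}}

(i) Here $k\ge2$. Let $\beta=(k-1)/k=\beta_{n-1}$. The assumption $\theta>\theta_{n-1}$ says exactly that we can choose
\[
\frac1{2\theta}<\omega_1<\omega_2<\omega_3<\beta\theta.
\]
Put $\gamma=(\beta\theta-\omega_3)/2$. Choose $\eta$ so small that, in addition to $2\eta\le\min\{1,\theta\}$,
\begin{equation}\label{E-eta}
2\eta(1+\omega_3)\le\gamma,\qquad 2\eta(2\theta+1)\omega_3\le\gamma/4.
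\end{equation}
Next set
\[
a\df\min\Bigl\{\frac\theta4,\ \frac{2\theta\omega_1-1}{1+\omega_2}\Bigr\},\qquad
s_0\df\min\Bigl\{\frac12,\ \frac{a\eta}{2(1+\theta)}\Bigr\}.
\]
Finally, using Lemma~\ref{L-ode}, choose $m$ and the partition so that $\omega_1<\omega<\omega_2$ and so that $\omega+W\le\omega_3$ whenever $s\ge s_0$. The game is now fixed, and it does not depend on $\zeta$.

Take a profile of type $l\ge1$, and let agent $l$ tremble by $r\in(0,\theta]$ in normalized units. We follow the solution of $\dot x=f(x)$ from
\[
\xi_l=r,\qquad \xi_i=\theta\quad(i\ne l),\qquad s=1.
\]
The bounds $\xi_i\le\theta$ and $s\le1$ persist, because they correspond to the largest payoffs.

\emph{Step 1: the tremble is amplified.} If $s\ge s_0$ and $\xi_i\le2\eta$, then \eqref{E-xi}, \eqref{E-W} and \eqref{E-eta} give
\begin{equation}\label{E-up}
S\dot\xi_i\ge-\frac{2\eta}k+(\theta-2\eta)\beta-(1+2\eta)\omega_3
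=2\gamma-2\eta(1+\omega_3)\ge\gamma.
\end{equation}
Thus, while $s\ge s_0$, a coordinate $\xi_i$ below $2\eta$ increases, and one that has reached $2\eta$ does not fall below it. In particular $S$ stays bounded.

By \eqref{E-s}, we also have $S\dot s\ge-(2\theta+1)\omega_3$ while $s\ge s_0$. Comparing with \eqref{E-up}, we see that $s$ loses at most $2\eta(2\theta+1)\omega_3/\gamma\le1/4$ before $\xi_l$ reaches $2\eta$. So at some finite time all $\xi_i\ge2\eta$ and $s\ge3/4$.

\emph{Step 2: the low agents cross their gap.} If all $\xi_i\ge\eta$ and $s>0$, then $\sum_iW_i=1$, and \eqref{E-s} gives
\begin{equation}\label{E-down}
\dot s\le\frac{1-2\theta\omega-\theta W/4}{1+\omega+W}\le-a.
\end{equation}
Hence $s$ reaches $s_0$ in finite time, and all $\xi_i\ge2\eta$ at that moment. The payoffs of high agents are nonnegative, so $\dot\xi_i\ge-(1+\xi_i)\ge-(1+\theta)$. Within a further time $s_0/a$, each $\xi_i$ loses at most $\eta/2$. Therefore \eqref{E-down} remains valid until $s=0$.

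When $s\le0$ the holder is satisfied. Then $\cT$ is closed under $M_\rho$, so $\mu_\rho(\cT)=1$. In particular $\dot s=-z<0$ at $s=0$. Consequently there are times $t_1<t_2$ such that the solution stays in $U$ on $[0,t_2]$ and has $s<0$ on $[t_1,t_2]$.

\emph{Step 3: the process is trapped.} By Lemma~\ref{L-avg}, with probability tending to one, $\rho(t)$ lies in a fixed compact subset of $U\cap\{\rho_{k+1},\rho_{k+2}<0\}$ for all $t\in[t_1/\epsilon,t_2/\epsilon]$. From any such state, \eqref{E-reach} and (F3) show that $\cT$ is reached within two steps with probability bounded away from zero. So, with probability tending to one, the process visits the set
\[
\{(\alpha,\rho):\ \alpha\in\cT,\ \rho_{k+1}\le0,\ \rho_{k+2}\le0\}.
\]
It never leaves this set. Indeed, the current holder is satisfied and plays $\star$ again, and both low agents receive nonpositive payoffs. The final profile then lies in $\cT\subset\cB$.

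\emph{Step 4: the invariant distribution.} The event that the trembling agent is $l$ and that $r\in(0,\theta]$ has probability $\chi/(2n)$. No projection occurs for such a tremble, because $1+r$ does not exceed the largest payoff $1+\theta$. By dominated convergence,
\[
\liminf_{\epsilon\downarrow0}\sum_{\alpha\in\cB}\hat P_{\bar\alpha\alpha}\ge\frac\chi{2n}\qquad\text{for every }\bar\alpha\in\oA.
\]
By (F1), the stationary flow out of $\cB$ is at most $\pi(\cB)/2$. It equals the flow into $\cB$, so
\[
\frac{\pi(\cB)}2\ge\bigl(1-\pi(\cB)\bigr)\frac\chi{2n}-o(1).
\]
This proves (i).

(ii) Take $k=1$, any $\eta$ with $2\eta\le\min\{1,\theta\}$, and $1/(2\theta)<\omega_1<\omega<\omega_2$. Define $a$ as above. If $\zeta$ and $\overline\rho$ are large, then with a fixed positive probability agent~1 trembles to a level with $1+\xi_1\ge3e^{1/a}$. Since $\dot\xi_1\ge-(1+\xi_1)$, we have $\xi_1\ge2$ up to time $1/a$. By \eqref{E-down}, $s$ reaches $0$ by then. The end of Step~2 and Step~3 apply without change, and the flow balance of Step~4 gives $\liminf_{\epsilon\downarrow0}\pi(\cB)>0$.\qed

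\begin{remark}
With $n=5$ and $\theta=0.9$, the game satisfies (H1), and $\liminf_{\epsilon\downarrow0}\pi(\cB)\ge1/6$ for all $\zeta\le\delta^*$. The proof of \cite[Lemma~4.1]{CAS} uses that a path to $\cB$ passes through a set, denoted there by $\Gamma$, on which all aspiration levels lie inside their gaps at once. The trajectory above avoids that set.
\end{remark}

\section{Fairness in Common-Pool Games}\label{S6}

The fairness result \cite[Theorem~5.1]{CAS} assumes (H1) and small $\zeta$, and it is deduced from \cite[Theorem~4.1]{CAS}. We show that its conclusion holds without either assumption. Let $\oA_i$ be the set of profiles at which agent $i$ wins.

\begin{theorem}
Every common-pool game satisfies \eqref{E-rate}, for all $n$, $c$, $h$ and $\zeta$. Moreover,
\[
\frac{1-e^{-\kappa/\epsilon}}n\le\pi(\oA_i)\le\frac1n\qquad\text{for all }i\in\cI.
\]
\end{theorem}

\begin{proof}
We apply Lemma~\ref{L-barrier} with $K=K_\zeta$, $F(\rho)=\max_i(\rho_i-\hat\rho_i)$, $a=\Dm/2$ and $a'=\Dm$. Let $(\alpha,\rho)\in E$. Then $\rho\le u(\bar\alpha)$ for every $\bar\alpha\in\oA$. Some agent $i$ has $\rho_i\ge\hat\rho_i+\Dm/2$, and it is dissatisfied by $\Dm/2$.

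In the representation \eqref{E-K} we have $\rho_i\le\hat\rho_i+q(\DM+\zeta)$. Hence
\[
q\ge q_0\df\frac{\Dm}{2(\DM+\zeta)}.
\]
The least payoff is $-c_{m-1}$, so $\rho_j\ge-c_{m-1}+q_0\Dm$ for all $j$. Nobody wins at $\alpha$, and so every agent at level $m-1$ is dissatisfied by $q_0\Dm$.

Let the agents at level $m-1$, other than $i$, move to level $0$. Let $i$ move to, or stay at, level $m-1$, and let the rest stay. This has probability at least $p(q_0\Dm)$. It makes $i$ the winner, and the process is absorbed by (F1) and (F2). Lemma~\ref{L-barrier}, \eqref{E-final} and Lemma~\ref{L-return} now give \eqref{E-rate}.

Permuting the agents preserves $\hat P$, and hence its unique invariant distribution. Thus $\pi(\oA_i)=\pi(\oA)/n$, as observed in \cite[Lemma~5.3]{CAS}.
\end{proof}

\section{Conclusions}\label{S7}

For small trembles, aspiration learning is efficient in every strict coordination game with $\delta^*\le\Dm/\sqrt2$, and no larger constant works for all numbers of players. Strict two-player games and common-pool games need no further hypothesis and no bound on the trembles. In network formation games that admit a wheel, small trembles suffice to select the wheels. In all these cases the undesirable profiles have weight $e^{-\Theta(1/\epsilon)}$.

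For a fixed $n\ge4$, we have located the critical value of $\delta^*/\Dm$ in the interval $[\theta_n,\theta_{n-1}]$, whose length is $O(n^{-2})$, but we have not determined it exactly. In particular, we do not know whether (H1) suffices for four players. Nor do we know whether every three-player strict coordination game is efficient for sufficiently small trembles.

\end{document}
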